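\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\qed{\hfill $\bullet$\medskip}
\def\proof{\noindent {\em Proof:}\ }
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathcal{R}}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{Asphericity, Finiteness and Shift Dynamics for Generalized Fibonacci Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the relative presentation $(C,x:x^\ell gx^kh)$ is aspherical. The coefficient group and the signs of the exponents are arbitrary. We exclude only the much studied ratios $|\ell/k|=1,2,1/2$ and eight possibilities for $\<g,h\>$, each of order at most $18$. In the same range we decide which of the associated cyclically presented groups are finite and which have a free shift action, and we show that none is trivial. These groups include the generalized Fibonacci groups of Johnson--Wamsley--Wright, Campbell--Robertson and Prishchepov. As a consequence, every finite group with such a cyclic presentation on at least eleven generators is metacyclic. \textbf{MSC} (2020) 20F05, 20F06, 20E36. \textbf{Keywords:} cyclically presented group, relative presentation, asphericity, shift.
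\end{abstract}

\section{Generalized Fibonacci Groups}

Let $\theta$ be the shift $x_i\mapsto x_{i+1}$ of the free group on $x_0,\ldots,x_{n-1}$. A word $w$ determines the \textbf{cyclic presentation} $\mathcal{P}_n(w)$, whose relators are the shifts of $w$, and the group $G_n(w)$ that it presents. For positive words of length three, Edjvet and Williams \cite{EW} decided when the group is finite and when the presentation is aspherical. Bogley \cite{B} then tied both properties to the dynamics of $\theta$, and Bogley and Parker \cite{BPa} went on to positive words of length four. Here we treat the same questions for a class of words of unbounded length.

Let $C_n$ be the cyclic group of order $n$ generated by $a$. Suppose that the group presented by $(a,x:a^n,x^\ell a^px^ka^q)$ retracts onto $C_n$. The kernel is a group $G_n(w)$ whose shift is conjugation by $a$ \cite{B}. Following Bogley and Williams \cite{BW2}, we say that $\mathcal{P}_n(w)$ has \textbf{type} $\mathfrak{F}$. The word $w$ is a product of two blocks, in each of which the subscripts advance by the same fixed step. Every word of length three arises in this way. So do the words defining the Fibonacci groups $F(r,n)$, the Campbell--Robertson groups $F(r,n,k)$ and $H(r,n,s)$, and the Prishchepov groups; see \cite{BW2} for the history of these families.

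We therefore study the relative presentation
$$
\R=(C,x:x^\ell gx^kh),
$$
where $C$ is any group, $g$ and $h$ are nonidentity elements of $C$, and $\ell k\neq0$. Let $E$ be the group that it defines, and set
$$
H=\<g,h\>\leq C,\qquad \mu=\frac{\max\{|\ell|,|k|\}}{\gcd(\ell,k)}.
$$
When $\mu\leq2$, the relator has length two or three in a power of $x$.

The asphericity problem for $\R$ is surveyed by Bogley, Edjvet and Williams in \cite[Section 4]{BEW}. Up to lists of exceptions, it was solved for $(\ell,k)=(2,1)$ in \cite{BP}, for $(2,-1)$ in \cite{E}, for $(3,1)$ in \cite{BBP}, for $(3,-1)$ in \cite{AAE}, and for $(\ell,1)$ with $\ell>0$ in \cite{D}. The closest earlier result is that of Aldwaik, Edjvet and Juh\'asz \cite{AEJ}. It covers all positive exponents, with exceptions when $H\cong C_6$ and in the infinite family where one coefficient is the square of the other. The Fibonacci and Prishchepov groups require exponents of opposite signs. For general exponents of that kind, Prishchepov \cite{P} gave sufficient conditions.

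Call $\R$ \textbf{sporadic} if $g\neq h^{\pm1}$ and either
\begin{itemize}
\item $H$ is isomorphic to $C_4$, $C_5$ or $C_6$, or
\item $\mu=3$ and $H$ is isomorphic to $C_7$, $C_8$, $C_{10}$, $C_2\times C_4$ or $C_3\times S_3$.
\end{itemize}
We write $|c|$ for the order of an element $c$, with $1/\infty=0$.

\bigskip

\noindent\textbf{Theorem A}\ \ \textit{Suppose that $\mu\geq3$ and that $\R$ is not sporadic. Then $\R$ is aspherical if and only if neither of the following holds:
\begin{enumerate}
\item[(M)] $g=h^{-1}$ has finite order;
\item[(P)] $1/|g|+1/|h|+1/|gh^{-1}|>1$.
\end{enumerate}
In the aspherical case, $x$ has infinite order in $E$.}

\bigskip

In the next two theorems $C=C_n$, the hypotheses of Theorem A are in force, and $G_n(w)$ is the kernel of a retraction $E\to C_n$.

\bigskip

\noindent\textbf{Theorem B}\ \ \textit{The group $G_n(w)$ is nontrivial. It is finite if and only if $g$ generates $C_n$ and one of the following holds:
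\begin{enumerate}
\item[(a)] $g=h^{-1}$ and $\gcd(\ell,k)=1$;
\item[(b)] $g=h$, $\gcd(\ell,k)=1$, and $1/|\ell-k|+1/n>1/2$;
\item[(c)] $g=h$, $|\ell-k|=\gcd(\ell,k)$, and $n$ is odd.
\end{enumerate}}

\noindent\textbf{Theorem C}\ \ \textit{The presentation $\mathcal{P}_n(w)$ is combinatorially aspherical if and only if $g\neq h^{\pm1}$. The shift action of $C_n$ on the nonidentity elements of $G_n(w)$ is free if and only if either $g\neq h^{\pm1}$, or $g=h^{-1}$ has prime order and $|\ell+k|=\gcd(\ell,k)$.}

\bigskip

Combining Theorem B with known results for words of length three gives a statement with no conditions on the exponents or the coefficients.

\bigskip

\noindent\textbf{Corollary D}\ \ \textit{If $\mathcal{P}_n(w)$ has type $\mathfrak{F}$ and $n\geq11$, then $G_n(w)$ is either infinite or metacyclic.}

\bigskip

The bound cannot be lowered to $8$, because the Gilbert--Howie group $H(8,3)$ is finite of order $295245$ and is not metacyclic. For $n=9$ the question includes the groups $H(9,4)$ and $H(9,7)$, whose finiteness is a long-standing open problem \cite{GH,W}. They have $\mu=2$, and we do not settle them.

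Nor do we settle the sporadic cases, some of which are true exceptions to Theorem A. The coefficient groups $C_4$ and $C_6$ give infinite families of finite groups \cite{BW1}. The last two families of Fibonacci groups, which Edjvet and Juh\'asz \cite{EJ} proved to be infinite, have $H\cong C_5$.

The proof of Theorem A uses pictures over the free product $C\ast\<x\>$, as in \cite{H}, so that the relator is a square whatever the exponents. The curvature count descends from the weight test \cite{BP,G}. We attach the weights to the six ways in which two squares can share an edge, rather than to the four corners of a square. The exponents then enter through a single inequality, and it remains only to inspect a few short words in $g$ and $h$.

\section{Asphericity}\label{sec:asph}

Join a $K(C,1)$-complex to a circle by an interval, and attach a two-cell along $x^\ell gx^kh$. The result $M$ is the \textbf{cellular model} of $\R$, and $\pi_1M=E$. The presentation $\R$ is \textbf{aspherical} if $C\to E$ is injective and $\pi_2M=0$. We need one consequence of this, which rests on a theorem of Serre.

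\begin{Theorem}[\cite{BEW,BP,Hu}]\label{serre}
If $\R$ is aspherical, then each nontrivial finite subgroup of $E$ fixes exactly one point of $E/C$. In particular:
\begin{enumerate}
\item[(a)] A finite subgroup of $E$ that meets $C$ nontrivially lies in $C$.
\item[(b)] If $y\in E$ conjugates a nontrivial torsion element of $C$ into $C$, then $y\in C$.
\end{enumerate}
\end{Theorem}

\paragraph{Diagrams:} Write $A=x^\ell$ and $B=x^k$. Consider a square whose corners are marked $A,g,B,h$ in cyclic order, and number its sides:
$$
1=Ag,\qquad 2=gB,\qquad 3=Bh,\qquad 4=hA.
$$
A \textbf{diagram} is a two-sphere assembled from finitely many copies of this square by identifying sides in pairs. The ends marked $g$ or $h$ are identified with each other, as are the ends marked $A$ or $B$. Each edge therefore joins a \textbf{$C$-vertex} to an \textbf{$x$-vertex}.

The \textbf{label} of a vertex is the cyclic word read from the corners around it. A corner contributes its letter when it is crossed from side $i$ to side $i+1$ (modulo $4$), and the inverse letter otherwise. Labels are formal words in $g,h$ or in $A,B$, taken up to inversion. A vertex is \textbf{regular} if its label represents the identity of $C$, or of the infinite cyclic group $\<x\>$, as appropriate. The diagram is \textbf{reduced} if no edge is formed from two sides with the same number.

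\begin{Lemma}\label{diagrams}
If every reduced diagram has at least two vertices that are not regular, then $\R$ is aspherical and $x$ has infinite order in $E$.
\end{Lemma}

\proof This is the usual argument with pictures over a free product \cite{H}. Consider a map of a disc into $M$ that carries the boundary into the $K(C,1)$-complex or into the circle. Transversality to the centre of the two-cell and to the midpoint of the interval produces a picture. Four arc ends meet each relator disc, and no arc meets the boundary. Homotope the map, relative to the boundary, so as to minimize the number of relator discs.

Suppose that a relator disc remains, and choose an innermost component of the picture among those containing one. Its dual is a diagram in which every vertex is regular, except perhaps the one dual to the outer region. By hypothesis this diagram is not reduced. Thus some arc joins two relator discs that are mirror images across it. A homotopy cancels these two discs, contrary to minimality.

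The map can therefore be pushed off the two-cell. The rest of $M$ is aspherical with fundamental group $C\ast\<x\>$. Hence both free factors embed in $E$, and $\pi_2M=0$. \qed

\section{Weights}\label{sec:weights}

Throughout this section $\mu\geq3$, and we work in a reduced diagram. An edge has \textbf{type} $ij$ if it is formed from sides $i$ and $j$. The type determines, up to inversion, the two consecutive letters read at each end of the edge:
$$
\begin{array}{l|cccccc}
\mbox{type}&12&34&13&24&14&23\\ \hline
\mbox{$C$-vertex}&gg&hh&g^{-1}h&gh^{-1}&hg&gh\\
\mbox{$x$-vertex}&AB&BA&AB^{-1}&A^{-1}B&AA&BB
\end{array}
$$
In particular, all labels are cyclically reduced.

Let $n_{ij}$ be the number of edges of type $ij$ at a given vertex. At a $C$-vertex, sides $1$ and $2$ occur equally often, and so do sides $3$ and $4$. At an $x$-vertex the same holds for sides $4,1$ and for sides $2,3$. These equations give
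\begin{equation}\label{counts}
\begin{array}{ll}
n_{13}=n_{24},\quad n_{14}=n_{23}&\mbox{at a $C$-vertex},\\
n_{13}=n_{24},\quad n_{12}=n_{34}&\mbox{at an $x$-vertex}.
\end{array}
\end{equation}

Let $X$ be whichever of $A,B$ has the exponent of smaller absolute value, and let $Y$ be the other. At an $x$-vertex, let $r$ be the number of edges reading $XX$. The label then has $n_{12}+n_{13}+r$ letters $X^{\pm1}$.

Call a quadruple $(\alpha,\beta,\gamma,\delta)$ of numbers in $[0,1]$ \textbf{admissible} if
$$
\alpha+\beta+\gamma=1,\qquad \gamma\leq\tfrac12,\qquad \gamma+(1-\delta)+(\mu-2)\min\{\gamma,1-\delta\}\geq1.
$$
Given such a quadruple, assign weight $1/2$ to each edge and divide it between the two ends as follows:
$$
\begin{array}{l|ccccc}
\mbox{edge}&12&34&13\mbox{ or }24&XX&YY\\ \hline
\mbox{$C$-vertex}&\alpha&\beta&\gamma/2&\delta-1/2&1/2\\
\mbox{$x$-vertex}&1/2-\alpha&1/2-\beta&(1-\gamma)/2&1-\delta&0
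\end{array}
$$
By (\ref{counts}), the total weight $\omega$ received by a vertex is
\begin{eqnarray}
\omega&=&\alpha n_{12}+\beta n_{34}+\gamma n_{13}+\delta n_{14}\quad\mbox{at a $C$-vertex},\label{Cweight}\\
\omega&=&\gamma n_{12}+(1-\gamma)n_{13}+(1-\delta)r\quad\mbox{at an $x$-vertex}.\label{xweight}
\end{eqnarray}
A diagram with $F$ squares has $2F$ edges and $F+2$ vertices. Summing over the vertices therefore gives
\begin{equation}\label{euler}
\sum(1-\omega)=2.
\end{equation}

\begin{Lemma}\label{xvertex}
For an admissible quadruple, every regular $x$-vertex has $\omega\geq1$.
\end{Lemma}

\proof This is clear from (\ref{xweight}) if $n_{12}$ and $n_{13}$ are both positive. Otherwise neither $A$ nor $B$ occurs in the label with both signs. Since the label is trivial in $\<x\>$, both letters occur, $X$ occurs at least $\mu$ times, and $X$ occurs more often than $Y$. Hence $n_{12}+n_{13}\geq1$, $r\geq1$, and $n_{12}+n_{13}+r\geq\mu$. As $1-\gamma\geq\gamma$, admissibility gives the result. \qed

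Formula (\ref{Cweight}) assigns a weight to every nonempty cyclically reduced word in $g,h$. Call such a word \textbf{light} if its weight is less than $1$.

\begin{Proposition}\label{test}
If there is an admissible quadruple for which no light word is trivial in $H$, then $\R$ is aspherical and $x$ has infinite order in $E$.
\end{Proposition}

\proof In a reduced diagram, every vertex has $\omega\geq0$ and every regular vertex has $\omega\geq1$. By (\ref{euler}), at least two vertices are not regular. Apply Lemma \ref{diagrams}. \qed

The test fails when $g=h^2$ and $h$ has finite order, since the relation $gh^{-2}$ would force $\alpha=0$. In this case we also move weight across the squares.

\begin{Proposition}\label{square}
Suppose that $g=h^2$ and let $m=|h|\leq\infty$. Assume that $m\geq7$, and that $m\geq9$ if $\mu=3$. Then $\R$ is aspherical and $x$ has infinite order in $E$.
\end{Proposition}

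\proof Use the admissible quadruple
$$
(\tfrac14,\tfrac12,\tfrac14,\tfrac34)\ \mbox{ if }\mu\geq4,\qquad
(\tfrac15,\tfrac7{15},\tfrac13,\tfrac23)\ \mbox{ if }\mu=3.
$$
In both cases
$$
\delta=\alpha+\beta=1-\gamma,\qquad \beta\geq2\alpha,\qquad \beta\geq\gamma\geq\alpha,\qquad \alpha+\gamma\geq\tfrac12,
$$
and $j\alpha\geq1$ for every integer $j\geq m/2$.

Call the edges of types $13$ and $24$ \textbf{reversing}; they are where a label changes sign. Call a corner \textbf{isolated} if both of its edges are reversing. For each square whose $g$-corner is isolated, add $\alpha$ to the weight of the vertex at that corner. Subtract $\alpha$ from the vertex at one isolated $A$- or $B$-corner of the square, if there is such a corner. If there is none, then neither edge at the $h$-corner is reversing, and we subtract $\alpha$ from the vertex there.

Equation (\ref{euler}) holds for the new weights $\omega'$. By Lemma \ref{diagrams}, it suffices to show that $\omega'\geq0$ at every vertex and that $\omega'\geq1$ at every regular vertex.

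\paragraph{The $x$-vertices:} If $n_{13}=0$, then nothing is subtracted and Lemma \ref{xvertex} applies. Otherwise the reversing edges cut the label into $2n_{13}$ runs of constant sign. Let $v$ be the number of runs of length at least two. There are $2n_{13}-v$ isolated corners, so
$$
\omega'\geq\gamma(n_{12}+r)+(\beta-\alpha)n_{13}+\alpha v\geq0.
$$
If $n_{12}\geq1$ and $v\geq2$, then $\omega'\geq\alpha+\beta+\gamma=1$.

In the remaining cases one of $A,B$ occurs, but with only one sign. This is clear if $n_{12}=0$. If $v\leq1$, note that both the letter and the sign change across a reversing edge, so all the letters whose sign is opposite to that of a longest run are equal. At a regular vertex the exponent sum of $X$ is therefore a nonzero multiple of $\mu$, and $n_{12}+n_{13}+r\geq\mu$. Moreover $v\geq1$, since otherwise the label is a power of $AB^{-1}$. Hence
$$
\omega'\geq\alpha+\mu\min\{\gamma,\beta-\alpha\}\geq1.
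$$

\paragraph{The $C$-vertices:} For a label $g^j$ or $h^j$ with $j>0$ we have $\omega'\geq j\alpha$, and $j\geq m/2$ if the vertex is regular. Suppose then that both letters occur, and that there are $t$ syllables that are powers of $h$. By (\ref{counts}), we may count $\gamma/2$ for each reversing edge and $\delta/2$ for each edge of type $14$ or $23$. Credit each of these edges to the adjacent $h$-syllable.

An $h$-syllable of length $i$ with $\nu$ reversing ends loses at most $\alpha\max\{i-\nu,0\}$. Its contribution to $\omega'$ is thus at least
$$
\begin{array}{ll}
\beta+(i-1)\alpha&\mbox{if }\nu=0,\\
1/2&\mbox{if }\nu=1,\\
\gamma&\mbox{if }\nu=2\mbox{ and }i=1,\\
\beta+\gamma&\mbox{if }\nu=2\mbox{ and }i\geq2.
\end{array}
$$
A $g$-syllable of length $j$ contributes at least $(j-1)\alpha$, and at least $\alpha$ if both of its ends are reversing. In particular $\omega'\geq0$.

Now let the vertex be regular. The number of reversing edges is even. So if one $h$-syllable has $\nu=1$, then two do, and $\omega'\geq1$. Assume that none does.

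Suppose that $\nu=2$ for every $h$-syllable. If $t\geq2$, then $\omega'\geq2(\alpha+\gamma)\geq1$. If $t=1$, the label is $h^ig^{-j}$ with $i,j>0$. For $i\geq2$ we get $\omega'\geq\alpha+\beta+\gamma$. For $i=1$ we have $2j-1\geq m$, so $\omega'\geq j\alpha\geq1$.

Suppose finally that some $h$-syllable has $\nu=0$.
\begin{itemize}
\item If $t\geq3$, then $\omega'\geq\beta+2\gamma\geq1$.
\item If $t=2$, then $\omega'\geq\beta+\gamma+\alpha$ unless all four syllables have length one. In that event the label is $(gh)^2$ or $ghgh^{-1}$. These represent $h^6$ and $h^4$, so the vertex is not regular.
\item If $t=1$, the label is $h^ig^j$ with $i,j>0$ and $i+2j\geq m$. Then $\omega'\geq\beta+(i+j-2)\alpha\geq(i+j)\alpha\geq1$. \qed
\end{itemize}

\section{Proof of Theorem A}

\begin{Proposition}\label{sufficient}
Suppose that $\mu\geq3$, that $\R$ is not sporadic, and that (M) and (P) both fail. Then $\R$ is aspherical and $x$ has infinite order in $E$.
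\end{Proposition}

\proof If $g=h^{\pm1}$, then $H$ is infinite cyclic. The relator is not a proper power, so the one-relator presentation on $g$ and $x$ is aspherical by Lyndon's theorem. Both generators have infinite order by the Freiheitssatz, and amalgamating with $C$ along $H$ gives the result.

Assume now that $g\neq h^{\pm1}$, and put $z=gh^{-1}$. A cyclic permutation of the relator interchanges $(\ell,g)$ with $(k,h)$, and we use this symmetry freely. Since (P) fails, one of the following rows applies. Each listed quadruple is admissible.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|l}
\mbox{Case}&|g|&|h|&|z|&(\alpha,\beta,\gamma,\delta)\\ \hline
1&\geq3&\geq3&\geq3&(\frac13,\frac13,\frac13,\frac23)\\
2&\geq4&\geq4&2&(\frac14,\frac14,\frac12,\frac34)\\
3&3&\geq6&2&(\frac13,\frac16,\frac12,\frac34)\\
4&2&\infty&2&(\frac12,0,\frac12,\frac34)\\
5&2&2&\infty&(\frac12,\frac12,0,0)\\
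6&2&\geq4&\geq4&(\frac12,\frac14,\frac14,\frac34),\mbox{ but }\delta=\frac12\mbox{ if }\mu=3\\
7&2&\geq6&\geq3&(\frac12,\frac16,\frac13,\frac23)\\
8&2&3&\geq6&(\frac12,\frac13,\frac16,\frac12),\mbox{ but }\delta=\frac13\mbox{ if }\mu=3
\end{array}
$$
We check the hypothesis of Proposition \ref{test}, listing light words up to inversion and cyclic permutation. A word involving both letters has $2(n_{13}+n_{14})$ syllables. It is a positive word in $g,h^{-1}$ if $n_{14}=0$, and a positive word in $g,h$ if $n_{13}=0$.

In every row $\alpha\geq1/|g|$, $\beta\geq1/|h|$ and $\gamma\geq1/|z|$. So light powers of $g$, $h$ and $gh^{-1}$ are nontrivial, and so is $gh$. We omit these words from the lists.

\paragraph{Cases 1 and 2:} The light words are $g^2h^{-1}$ and $gh^{-2}$. If one of them is trivial, we may assume that $g=h^2$. Then $z=h$, which is impossible in Case 2. In Case 1 we have $|h|\neq3$ because $g\neq h^{-1}$. Since $\R$ is not sporadic, Proposition \ref{square} applies.

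\paragraph{Case 3:} The light words are $g^2h^{-1}$, $gh^{-2}$, $gh^{-3}$ and $gh^2$. If one is trivial, then $H$ is cyclic. As $H$ is generated by elements of orders $3$ and $2$, it is $C_6$, which is sporadic.

\paragraph{Cases 4 and 5:} Here $H$ is infinite dihedral. In Case 4 a light word has the form $gh^j$, and so is a reflection. In Case 5 a light word has $n_{12}+n_{34}\leq1$, so it either alternates between the two involutions or has odd length. None of these words is trivial.

\paragraph{Cases 6 and 7:} Use Case 7 whenever it applies, unless $H\cong C_8$. For that group $|z|=8$ and $\mu\geq4$, and we use Case 6. The light words are among
$$
g^2h^{-1},\qquad gh^{-1}gh^{-2},\qquad gh^{2},\qquad gh^{-2},\qquad gh^{-3},
$$
together with $gh^{-4}$ in Case 7, and words $g^{\pm1}h^{\pm1}g^{\pm1}h^{\pm1}$ in Case 6 when $\mu=3$.

The first word represents $h^{-1}$. If the second is trivial, then the involution $g$ conjugates $h$ to $h^{-2}$, which gives the contradiction $h^3=1$. The next three are trivial only if $H$ is $C_4$ or $C_6$. The word $gh^{-4}$ is trivial only if $H$ is $C_8$.

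Finally, suppose that $g^{\pm1}h^{\pm1}g^{\pm1}h^{\pm1}=1$ in Case 6 with $\mu=3$. Since $|gh|=|z|\geq4$, the elements $g$ and $h$ commute. Here $|h|$ is $4$ or $5$, so $H$ is $C_4$, $C_2\times C_4$ or $C_{10}$. These are all sporadic.

\paragraph{Case 8:} The light words with $n_{12}>0$ are among $g^2h^{\pm1}$ and $g^2h^{-1}gh^{-1}$. The only light word with an $h$-syllable of length at least three is $gh^{-3}$. These are all nontrivial. Using $g^2=h^3=1$, any other light word takes the form
$$
gh^{\epsilon_1}\cdots gh^{\epsilon_t},\qquad \epsilon_i=\pm1,\quad t=n_{13}+n_{14}\leq5.
$$
Suppose that it is trivial. The $\epsilon_i$ are not all equal, since $|gh|=|z|\geq6$. If all but one are equal, then $H=\<gh,gh^{-1}\>$ is cyclic, and so is $C_6$.

Otherwise $t\geq4$. Lightness then forces $n_{34}=0$, so the $\epsilon_i$ are the exponents in the original word. Each change of sign in the cyclic sequence $(\epsilon_i)$ requires an edge of type $14$ or $23$. Thus $n_{14}\geq1$ and the weight is at least $(t-1)/6+\delta$. This is less than $1$ only if $\mu=3$ and $t=4$. Then $n_{14}=1$, so there are just two changes of sign, and the relation is $(gh)^2(gh^{-1})^2=1$. It says that $h$ commutes with $ghg$. Hence $H$ is a quotient of $C_3\wr C_2\cong C_3\times S_3$ with an element of order six. It is therefore $C_3\times S_3$ or $C_6$, and both are sporadic. \qed

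For the converse, and again in Section \ref{sec:BC}, let $e=\gcd(\ell,k)$, $\ell_0=\ell/e$ and $k_0=k/e$. Let $E_0$ be the group defined by $(H,u:u^{\ell_0}gu^{k_0}h)$. Whenever $C$ embeds in $E$, the group $H$ embeds in $E_0$ and there is an iterated amalgam
\begin{equation}\label{amalgam}
E=C\ast_H\bigl(E_0\ast_{u=x^e}\<x\>\bigr),
\end{equation}
where $\<x\>$ is now cyclic of order $e|u|$. In particular $C\cap E_0=H$.

The next two lemmas describe $E_0$ when $g=h^{\pm1}$. These are the classical cases; compare \cite{BEW,BW2}.

\begin{Lemma}[\cite{BW2}]\label{typeM}
Suppose that $g=h^{-1}$ has finite order $m$. Then $E_0=\<u\>\rtimes H$, where $|u|=|\ell_0^m-(-k_0)^m|>1$. For each divisor $j$ of $m$, the centralizer of $g^j$ in $\<u\>$ has order $|\ell_0^j-(-k_0)^j|$. \qed
\end{Lemma}

\begin{Lemma}\label{typeZ}
Suppose that $g=h$ has finite order $m\geq3$, and let $D=|\ell_0-k_0|$. Then $E_0\neq H$, the element $\zeta=u^{k_0-\ell_0}$ is nontrivial and central, and $E_0/\<\zeta\>$ is the triangle group $T(2,D,m)$. The group $E_0$ is finite if and only if $1/D+1/m>1/2$.
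\end{Lemma}

\proof The relation reads $\zeta=(u^{k_0}g)^2$, so $\zeta$ is central. Since $\gcd(k_0,D)=1$, the quotient is as stated. The abelianization of $E_0$ has finite order $m|\ell_0+k_0|$. By Schur's theorem on groups with a centre of finite index, $E_0$ is finite exactly when the triangle group is.

If $\ell k>0$, then $\zeta$ has nontrivial image in $E_0/\<\<H\>\>\cong\mathbb{Z}/(\ell_0+k_0)$, which proves the remaining claims. If $\ell k<0$, then $D\geq3$. The triangle group is $A_4$, $S_4$, $A_5$ or infinite, so it is noncyclic and has nonzero second homology. But $H_2(E_0)=0$, because $E_0$ has a balanced presentation and finite abelianization. Hence $E_0\neq H$ and $\zeta\neq1$. \qed

The proof of the next lemma uses trace polynomials in the manner of Baumslag, Morgan and Shalen \cite{BMS}.

\begin{Lemma}\label{proper}
If (P) holds and $g\neq h$, then $u$ does not lie in the image of $H$ in $E_0$.
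\end{Lemma}

\proof By considering $E_0/\<\<H\>\>$, and inverting $u$ if necessary, we may assume that $\ell_0+k_0=1$. The orders of $g$, $h$ and $z=gh^{-1}$ are finite and at least two. In the corresponding finite triangle group, every element is conjugate to a power of one of these three. So $H$ is that triangle group.

Put $\xi=2\cos(\pi/|g|)$ and $\eta=2\cos(\pi/|h|)$. Choose matrices $U,V\in SL_2(\mathbb{C}[t])$ with $\tr U=t$, $\tr V=\xi$ and $\tr UV=\eta$. For instance, take $UV$ upper triangular with off-diagonal entry $1$, and $V$ lower triangular with a suitable off-diagonal entry that is linear in $t$. The matrix $V'=U^{\ell_0}VU^{k_0}$ is conjugate to $UV$.

Let $S_j$ be the polynomial of degree $j-1$ with $S_j(\lambda+\lambda^{-1})=(\lambda^j-\lambda^{-j})/(\lambda-\lambda^{-1})$. Diagonalizing $U$ over an extension field gives
$$
\tr(V'V^{-1})=t+S_{|\ell_0|}(t)\,S_{|k_0|}(t)\,(t^2-\xi\eta t+\xi^2+\eta^2-4).
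$$
Therefore $P(t)=\tr(VV')=\xi\eta-\tr(V'V^{-1})$ has degree $|\ell_0|+|k_0|>1$.

Let $R$ be the quotient of $\mathbb{C}[t]$ by the ideal generated by $P(t)-2\cos(\pi/|z|)$. By the Cayley--Hamilton theorem, a matrix in $SL_2(R)$ with trace $2\cos(\pi/j)$, where $j\geq2$, has $j$th power $-I$. So $u\mapsto U$, $g\mapsto V$, $h^{-1}\mapsto V'$ defines a homomorphism $E_0\to SL_2(R)/\{\pm I\}$. The trace of any word in $V,V'$ is a polynomial in $\tr V$, $\tr V'$ and $\tr VV'$, and so lies in $\mathbb{C}\subset R$. The trace $t$ of $U$ does not. \qed

To complete the proof of Theorem A, suppose that $\R$ is aspherical and that (M) or (P) holds. We show that $E_0=H$, contradicting the relevant one of the last three lemmas.

If (M) holds, then $E_0$ is finite, and Theorem \ref{serre}(a) gives $E_0=H$. If (P) holds, (M) fails and $g=h$, then Lemma \ref{typeZ} applies. Theorem \ref{serre}(b) gives first $\zeta\in H$ and then $E_0=H$.

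Finally, suppose that (P) holds and $g\neq h$. Since $A$ and $B$ commute, the relation $AgBh=1$ gives
$$
g':=AgA^{-1}=h^{-1}(AB)^{-1},\qquad h':=BhB^{-1}=g^{-1}(AB)^{-1}.
$$
Thus $g'h'^{-1}=h^{-1}g$. By (P), the subgroup $\<g',h'\>$ is a quotient of a finite triangle group, and it meets $C$ nontrivially. Theorem \ref{serre}(a) puts $g'$ and $h'$ in $C$, and Theorem \ref{serre}(b) then puts $A$ and $B$ in $C$. So $u\in C\cap E_0=H$. This proves Theorem A.

\section{Proofs of Theorems B and C}\label{sec:BC}

Now let $C=C_n$, and let $G=G_n(w)$ be the kernel of a retraction $E\to C_n$. The decomposition (\ref{amalgam}) holds, and $G$ has index $n$ in $E$. For cyclic $H$, condition (P) holds only when $g=h$, since otherwise $H$ would be a noncyclic triangle group. By Theorem A, the presentation $\R$ is aspherical exactly when $g\neq h^{\pm1}$.

\paragraph{Finiteness:} If $g\neq h^{\pm1}$, then $x$ has infinite order, so $G$ is infinite. Suppose that $g=h^{\pm1}$. Lemmas \ref{typeM} and \ref{typeZ} show that $E_0\neq H$, so $G\neq1$. By (\ref{amalgam}), the group $E$ is finite if and only if $H=C_n$, the group $E_0$ is finite, and either $e=1$ or $E_0=\<u\>$.

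If $g=h^{-1}$, then $E_0$ is finite and differs from $\<u\>$. This gives (a). If $g=h$ has order $m\geq3$, then the case $e=1$ gives (b). In that situation $E_0=\<u\>$ requires $T(2,D,m)$ to be cyclic, and hence $D=1$. When $D=1$, the quotient $E_0/\<u\>$ has order $\gcd(2,m)$. This gives (c) and proves Theorem B.

\paragraph{Asphericity and freeness:} Since $|\ell|\neq|k|$, the relator is neither a proper power nor conjugate to its inverse. We use two results of Bogley \cite{B}. First, for such a relator, $\mathcal{P}_n(w)$ is combinatorially aspherical if and only if $\pi_2M=0$. This proves the first assertion of Theorem C. Second, $G$ with its shift action is isomorphic to $E/C_n$ as a $C_n$-set, with $1$ corresponding to the trivial coset. So the action on the nonidentity elements is free if and only if $C_n$ is malnormal in $E$.

If $g\neq h^{\pm1}$, malnormality follows from Theorem \ref{serre}(b). In general it requires that $H$ be malnormal in $E_0$. This fails if $g=h$ has order at least three, because $H$ is then a proper nontrivial subgroup of a group with nontrivial centre.

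Suppose that $g=h^{-1}$ has order $m$. By Lemma \ref{typeM}, the subgroup $H$ is malnormal in $E_0$ if and only if $|\ell_0^j-(-k_0)^j|=1$ for every divisor $j<m$ of $m$. That equation fails for all $j\geq2$. So the condition is that $m$ is prime and $|\ell_0+k_0|=1$.

Assume this condition, and put $E_1=E_0\ast_{u=x^e}\<x\>$. A nonidentity element of $H$ does not lie in the normal subgroup $\<u\>$ of $E_0$, so it fixes just one vertex of the Bass--Serre tree of $E_1$. Hence $H$ is malnormal in $E_1$. In the tree of $E=C_n\ast_HE_1$, no nonidentity element can then fix two edges at a vertex of type $E_1$. So none fixes two vertices of type $C_n$, and $C_n$ is malnormal in $E$. This proves Theorem C.

\paragraph{Proof of Corollary D:} Let $G\neq1$ be finite, with $E$ presented by $(a,x:a^n,x^\ell gx^kh)$ and $n\geq11$. Here we allow trivial coefficients and zero exponents. If either occurs, then the relator is conjugate to a word $x^ja^i$, and $j\neq0$ because $E$ is finite. So $E$ is a finite amalgam of two cyclic groups, and is cyclic.

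Otherwise (\ref{amalgam}) shows that $H=C_n$, and that $E$ is cyclic if $e>1$. Assume that $e=1$.

If $\mu=1$, then finiteness forces $\ell=k=\pm1$. The substitution $y=x^\ell g$ turns the relator into $y^2g^{-1}h$, and again $E$ is cyclic.

If $\mu=2$, then $w$ has length three. The finite groups $G_n(x_0x_ix_j)$ are metacyclic \cite{B,EW}. The finite groups $G_n(x_0x_ix_j^{-1})$ with $n\geq10$ are cyclic; see \cite{GH,W}.

If $\mu\geq3$, then $\R$ is not sporadic and Theorem B applies. When $g=h^{-1}$, the group $E$ is metacyclic, and hence so is $G$. When $g=h$, we have $D\leq2$. The abelian subgroup $N=\<g,\zeta\>$ then has index at most two in $E$. The intersection $G\cap N$ embeds in the cyclic group $N/C_n$. So $G$ has a cyclic subgroup of index at most two, and is metacyclic. \qed

\end{document}
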